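# Periodic points of discretizations of generic smooth maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ and $1\le r\le\infty$, we prove that the proportion of periodic points of the grid discretizations of a generic $C^r$ self-map of $\mathbb T^n$ tends to zero. The map need not be invertible or volume preserving. This answers two questions of Guihéneuf. We also prove a polynomial rate in the number of iterations, a rate in the size of the grid, and the exact order $1/k$ for expanding maps and for random matrices.

## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $E_N=(\frac1N\mathbb Z/\mathbb Z)^n$. The *discretization* $f_N:E_N\to E_N$ of a map $f:\mathbb T^n\to\mathbb T^n$ sends $x$ to a grid point nearest to $f(x)$, with ties broken arbitrarily. Its *degree of recurrence* $D(f_N)$ is the proportion of periodic points in $E_N$. The *rate of injectivity* is
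$$\tau_k(f)=\limsup_{N\to\infty}N^{-n}|f_N^k(E_N)|.$$
Periodic points lie in $f_N^k(E_N)$, so $\limsup_N D(f_N)\le\tau_k(f)$ for every $k$. "Generic" is meant in the sense of Baire, and "conservative" means preserving Lebesgue measure.

### Previous results

Guihéneuf [G1] proved that $D(f_N)\to0$ for a generic conservative $C^1$ diffeomorphism when $n\ge2$. The strongest later result I know is [G2, Theorem A]. It gives $D(f_N)\to0$ for:

- generic conservative $C^r$ diffeomorphisms, $1\le r\le\infty$;
- generic $C^1$ diffeomorphisms, using the $C^1$ theorem of Avila and Bochi [AB];
- generic $C^r$ expanding maps of the circle, a case announced by Flockermann and Lanford.

The introduction of [G2] leaves two cases open, both for $r>1$: generic $C^r$ expanding maps of $\mathbb T^n$ with $n\ge2$, and generic $C^r$ diffeomorphisms that are not required to be conservative.

For sequences in $SL_n(\mathbb R)$, the analogue of $\tau_k$ is known to tend to zero for generic sequences and for i.i.d. random ones [G1, G2]. The only decay rate I know of in the conservative setting is $o((\log k)^{-\nu})$ for $\nu<1$, stated in [G1] for generic sequences of matrices.

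### New results

Let $f$ be $C^1$, and let $Y$ be the set of points that are regular values of every iterate of $f$. By Sard's theorem $Y$ has full measure, and $f^{-1}(Y)\subset Y$.

For $y\in Y$, the *preimage tree* of $y$ has vertices $w=(j,x)$ with $j\ge0$ and $f^j(x)=y$. It is finite at each depth. Its root is $o=(0,y)$, and the parent of $w\neq o$ is $w'=(j-1,f(x))$. Put
$$|w|=j,\qquad x_w=x,\qquad A_w=Df(x),\qquad B_w=(Df^j(x))^{-1}.$$

**Definition.** A point $y\in Y$ is *nonresonant* if there is no relation $\sum_w m_w^TB_w=0$ with a nonzero, finitely supported family of vectors $m_w\in\mathbb Z^n$. The sum includes the root, where $B_o=I$. The map $f$ is *nonresonant* if almost every $y$ is.

**Theorem A.**

1. Every nonresonant $C^1$ map satisfies $\tau_k(f)\to0$, and hence $D(f_N)\to0$.
2. For all $n\ge1$ and $1\le r\le\infty$, the nonresonant maps form a dense $G_\delta$ subset of $C^r(\mathbb T^n,\mathbb T^n)$. They are also prevalent in the sense of [HSY].

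Diffeomorphisms and expanding maps form open sets, so Theorem A answers both questions of [G2]. The next two theorems make the conservative theorem of [G1, G2] quantitative.

**Theorem B.** Let $r\in\{3,4,\dots,\infty\}$. A generic conservative $C^r$ diffeomorphism ($n\ge2$), and a generic $C^r$ local diffeomorphism ($n\ge1$), satisfy
$$\tau_k(f)=O\big(k^{-1/(24n+4)}\big).$$

**Theorem C.** Let $r\ge2$ be an integer. There are $\gamma=\gamma(n,r)>0$ and a random $C^r$ diffeomorphism $\psi$, conservative if $n\ge2$, such that for every $C^2$ diffeomorphism $f$, almost surely
$$D\big((f\circ\psi^{-1})_N\big)=O\big((\log N)^{-\gamma}\big).$$
One can take $\psi$ in any prescribed $C^r$ neighbourhood of the identity.

I do not claim that the exponents in Theorems B and C are optimal. In two cases we determine the exact order.

**Theorem D.**

1. Every nonresonant $C^2$ expanding map of $\mathbb T^n$ satisfies $\tau_k(f)\asymp1/k$.
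2. Let $n\ge2$, and let $A_1,A_2,\dots\in SL_n(\mathbb R)$ be i.i.d. with a continuous, compactly supported density with respect to Haar measure. Let $\widehat A:\mathbb Z^n\to\mathbb Z^n$ denote $A$ followed by rounding. Then the expected density of $\widehat A_1\circ\dots\circ\widehat A_k(\mathbb Z^n)$ is $\asymp1/k$.

### Method and credit

Vladimirov [V] introduced iterative nonresonance for a single matrix, described the preimages by a set-valued Markov chain, and observed that their normalized number is a martingale. Diamond and Vladimirov [DV1, DV2] developed such models for smooth maps. Proposition 1 is a version of these results and of the local–global formulas of [G1, G2]. We prove it in the generality we need.

The new step is an extinction estimate for an arbitrary $C^1$ map, Proposition 4. It needs no invariant measure and no distortion bound.

Below, $c,C$ are positive constants that may change from line to line. Distances on tori are taken in the sup norm, and $\|\cdot\|$ is the distance to the nearest integer or integer vector. We write $e(t)=e^{2\pi it}$ and $W=(-\frac12,\frac12]^n$.

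## 2. The random model

Fix $y\in Y$. Let $(\theta_w)_{w\ne o}$ be independent and uniform on $\mathbb T^n$. Define
$$S_o=\{0\},\qquad S_w=\{v\in\theta_w+\mathbb Z^n: A_wv\in S_{w'}+W\},\qquad Z_j=\sum_{|w|=j}|S_w|.$$
Denote the law of this process by $P_y$. Put $P=\int P_y\,dy$ and
$$p_k(f)=P(Z_k>0).$$
Let $\mathcal F_j$ be generated by $y$ and the $\theta_w$ with $|w|\le j$. Given $\mathcal F_{j-1}$, the sets $S_w$ with $|w|=j$ are independent, and
$$E\big[|S_w|\bigm|\mathcal F_{j-1}\big]=|S_{w'}|/|\det A_w|.\tag{1}$$

Fix $k$. A *chain* is a path $o=w_0,\dots,w_k$ with $|w_j|=j$, together with vectors $v_0=0$ and $v_j\in\theta_{w_j}+\mathbb Z^n$. Its *error* is $\max_j|A_{w_j}v_j-v_{j-1}|_\infty$.

If the tree reaches depth $k$, let $h(\theta)$ be the least error of a chain. This is a Lipschitz function on a finite-dimensional torus. We have $Z_k>0$ when $h<\frac12$, and $Z_k=0$ when $h>\frac12$. The set $\{h=\frac12\}$ lies in countably many hyperplanes, so it is null.

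**Proposition 1.** If $f$ is nonresonant, then $N^{-n}|f_N^k(E_N)|\to p_k(f)$ as $N\to\infty$.

*Proof.* Let $y_N$ be a grid point nearest to $y$, and put $y_{N,q}=y_N+q/N$ for $q\in\mathbb Z^n$. Let $a_{N,Q}(y)$ be the proportion of $q\in\{1,\dots,Q\}^n$ with $y_{N,q}\in f_N^k(E_N)$. Then
$$\int a_{N,Q}(y)\,dy=N^{-n}|f_N^k(E_N)|.\tag{2}$$

Fix a nonresonant $y$ and an integer $Q$, and let $N\to\infty$. If $y\notin f^k(\mathbb T^n)$, then eventually $a_{N,Q}(y)=0=P_y(Z_k>0)$.

Otherwise, let $g_w$ be the local inverse of $f^{|w|}$ with $g_w(y)=x_w$. By compactness, these branches give all preimages of depth at most $k$ of points near $y$. Put $\theta_w^{N,q}=-Ng_w(y_{N,q})\in\mathbb T^n$. Since $g_w$ is $C^1$,
$$\theta_w^{N,q}=\theta_w^{N,0}-B_wq+o(1).\tag{3}$$

Consider an $f_N$-orbit $x_k\mapsto\dots\mapsto x_0=y_{N,q}$. We have $d(f^j(x_j),y)=O(1/N)$. So for large $N$ there is a path $w_0,\dots,w_k$ such that
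$$x_j=g_{w_j}(y_{N,q})+v_j/N,$$
where $v_0=0$ and the $v_j\in\theta^{N,q}_{w_j}+\mathbb Z^n$ are bounded. For any points of this form with bounded $v_j$,
$$N\big(f(x_j)-x_{j-1}\big)=A_{w_j}v_j-v_{j-1}+o(1).\tag{4}$$
Also, chains of error at most $1$ have bounded $v_j$. Hence, for every $\eta>0$ and all large $N$,
$$h(\theta^{N,0}-Bq)<\tfrac12-\eta\ \Longrightarrow\ y_{N,q}\in f_N^k(E_N)\ \Longrightarrow\ h(\theta^{N,0}-Bq)\le\tfrac12+\eta,\tag{5}$$
where $Bq=(B_wq)_{1\le|w|\le k}$.

By nonresonance, $\sum_{w\ne o}B_w^Tm_w\notin\mathbb Z^n$ for every nonzero integer family $(m_w)$. By Weyl's criterion, the points $\theta-Bq$ equidistribute as $Q\to\infty$, uniformly in $\theta$. Since $\{h=\frac12\}$ is null, (5) gives
$$\lim_{Q\to\infty}\limsup_{N\to\infty}\big|a_{N,Q}(y)-P_y(Z_k>0)\big|=0.$$
Integrate in $y$, using (2), the reverse Fatou lemma and dominated convergence. ∎

## 3. Extinction

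For $A\in GL_n(\mathbb R)$ and a finite set $S\subset\mathbb Z^n$, put
$$\Psi_{A,S}(\theta)=\#\{v\in\theta+\mathbb Z^n:Av\in S+W\}.$$
Translating $S$ by a real vector does not change the law of $\Psi_{A,S}$. Define
$$\Delta(A,s)=\inf_{1\le|S|\le s}\int_{\mathbb T^n}\Big|\Psi_{A,S}(\theta)-\frac{|S|}{|\det A|}\Big|\,d\theta.$$
Write $\widehat S(\xi)=\sum_{u\in S}e(-\xi\cdot u)$ and $\widehat W(\xi)=\prod_i\frac{\sin\pi\xi_i}{\pi\xi_i}$. Unfolding the sum over $\mathbb Z^n$ gives the Fourier coefficients
$$\widehat\Psi_{A,S}(m)=|\det A|^{-1}\,\widehat S(A^{-T}m)\,\widehat W(A^{-T}m).\tag{6}$$

**Lemma 2.** For every nonzero $\xi\in A^{-T}\mathbb Z^n$,
$$\Delta(A,s)\ge|\det A|^{-1}\min_{1\le j\le2s}|\widehat W(j\xi)|.$$

*Proof.* We use the classical Fejér kernel argument for power sums (see [M, Chapter 5]). Put $H=2|S|$. The Fejér kernel of order $H$ is nonnegative and equals $H$ at $0$. Expanding the square and keeping the diagonal terms gives
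$$\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)|\widehat S(j\xi)|^2\ge H|S|=2|S|^2.$$
The term $j=0$ equals $|S|^2$, and the other weights sum to $2|S|-1\le|S|^2$. So $|\widehat S(j\xi)|\ge1$ for some $1\le j<2|S|$. The mean absolute deviation of a function dominates each of its Fourier coefficients at nonzero frequencies. Now apply (6). ∎

**Lemma 3.** If $A^{-T}\mathbb Q^n\cap\mathbb Q^n=\{0\}$, then $\Delta(A,s)>0$ for all $s$.

*Proof.* For $I\subset\{1,\dots,n\}$, let $V_I$ be the space of vectors in $A^{-T}\mathbb Q^n$ supported in $I$. Choose a minimal nonempty $I$ with $\dim_{\mathbb Q}V_I\ge|I|$. The full index set has this property, so such an $I$ exists.

Suppose some coordinate $i\in I$ is rational on all of $V_I$. Its kernel $V_{I\setminus\{i\}}$ then has dimension at least $|I|-1$, so $|I|=1$ by minimality. This gives $\{0\}\ne V_I\subset\mathbb Q^n$, a contradiction.

Thus the subspaces $\{\xi\in V_I:\xi_i\in\mathbb Q\}$, $i\in I$, are proper. Choose $\xi\in V_I$ outside their union, and multiply it by an integer so that $\xi\in A^{-T}\mathbb Z^n$. Each coordinate of $\xi$ is zero or irrational. So $\widehat W(j\xi)\ne0$ for all $j\ge1$, and Lemma 2 applies. ∎

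**Proposition 4.** Let $f$ be any $C^1$ map, $0<\varepsilon<1$ and $\sigma>0$. Suppose that
$$\mathcal B=\{x:\det Df(x)\ne0,\ \Delta(Df(x),\varepsilon^{-2})<\sigma\}$$
has measure at most $\varepsilon$. Then $p_k(f)\le8\varepsilon$ for all $k\ge6\varepsilon^{-4}\sigma^{-2}$.

*Proof.* Fix $k$ with $p_k(f)>8\varepsilon$. By (1) and the area formula, every measurable $u\ge0$ satisfies
$$E\sum_{|w|=j}u(x_w)|S_w|=\int\sum_{f^j(x)=y}\frac{u(x)}{|\det Df^j(x)|}\,dy\le\int u.\tag{7}$$
For $x\in Y$ put $\rho_t(x)=\sum_{f^t(z)=x}|\det Df^t(z)|^{-1}$. Give each vertex of depth at most $k$ the weight $\lambda_w=\rho_{k-|w|}(x_w)$. Given $\mathcal F_{|w|}$, the expected contribution of the descendants of $w$ to $Z_k$ is $\lambda_w|S_w|$. Hence
$$M_j=E[Z_k\mid\mathcal F_j]=\sum_{|w|=j}\lambda_w|S_w|\qquad(0\le j\le k)$$
is a nonnegative martingale, and $EM_j\le1$ by (7).

For $1\le j\le k$, let $G_j\in\mathcal F_{j-1}$ be the event that $M_{j-1}\le1/\varepsilon$ and that some vertex $w$ of depth $j$ satisfies
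$$x_w\notin\mathcal B,\qquad\lambda_w\ge\varepsilon,\qquad\lambda_{w'}\ge\varepsilon,\qquad S_{w'}\ne\emptyset.\tag{8}$$
If $Z_k>0$ and $G_j$ fails, then one of the following occurs:

- $M_{j-1}>1/\varepsilon$;
- $S_w\ne\emptyset$ for some $w$ of depth $j$ with $x_w\in\mathcal B$;
- a vertex of depth $j$ and weight less than $\varepsilon$ contributes to $Z_k$;
- a vertex of depth $j-1$ and weight less than $\varepsilon$ contributes to $Z_k$.

Each has probability at most $\varepsilon$, by Markov's inequality and (7). For the last two, take $u=\rho_t\mathbf 1_{\rho_t<\varepsilon}$ with $t=k-j$ or $t=k-j+1$. Therefore $P(G_j)\ge4\varepsilon$.

On $G_j$, choose $w$ satisfying (8). Then $1\le|S_{w'}|\le M_{j-1}/\lambda_{w'}\le\varepsilon^{-2}$. So $|S_w|$ has conditional mean absolute deviation at least $\sigma$. The other summands of $M_j$ are conditionally independent of $S_w$. Integrating them out and using Jensen's inequality, we get
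$$E\big[(M_{j-1}-M_j)_+\bigm|\mathcal F_{j-1}\big]=\tfrac12E\big[|M_j-M_{j-1}|\bigm|\mathcal F_{j-1}\big]\ge\tfrac12\varepsilon\sigma\qquad\text{on }G_j.$$

Apply $e^t\ge1+t+\frac12t_+^2$ with $t=\varepsilon(M_{j-1}-M_j)$. Since $\varepsilon M_{j-1}\le1$ on $G_j$,
$$E\big[e^{-\varepsilon M_j}\bigm|\mathcal F_{j-1}\big]\ge e^{-\varepsilon M_{j-1}}+\frac{\varepsilon^4\sigma^2}{8e}\mathbf 1_{G_j}.$$
Taking expectations and summing over $j$ gives
$$4\varepsilon k\,\frac{\varepsilon^4\sigma^2}{8e}\le1-Ee^{-\varepsilon M_0}\le\varepsilon.$$
Thus $k\le2e\,\varepsilon^{-4}\sigma^{-2}<6\varepsilon^{-4}\sigma^{-2}$. ∎

**Proof of Theorem A(1).** On the open set $\{\det Df\ne0\}$, the map $f$ is a local diffeomorphism. So $f(x)$ is nonresonant for almost every $x$ in this set. For such $x$, Lemma 3 applies to $Df(x)$. Hence for each $\varepsilon$ some $\sigma>0$ satisfies the hypothesis of Proposition 4. It follows that $p_k(f)\to0$, and $\tau_k(f)=p_k(f)$ by Proposition 1. ∎

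## 4. Nonresonance is typical

### Proof of Theorem A(2)

*The $G_\delta$ property.* Fix a finite rooted tree, integer vectors $m_w$ on its vertices that are not all zero, and an integer $l\ge1$. Let $K(f)$ be the set of root points $x_o$ of families $(x_w)$ such that:

- $f(x_w)=x_{w'}$ and $|\det Df(x_w)|\ge1/l$ for $w\ne o$;
- distinct children of a vertex carry points at distance at least $1/l$;
- $\sum_wm_w^T(Df^{|w|}(x_w))^{-1}=0$.

The first two conditions embed the tree in the preimage tree of $x_o$. So $f$ is nonresonant if and only if all these countably many sets $K(f)$ are null.

The set $\{(f,y):y\in K(f)\}$ is closed in $C^1\times\mathbb T^n$. Hence $f\mapsto\operatorname{Leb}K(f)$ is upper semicontinuous, and its zero set is a $G_\delta$.

*Density and prevalence.* Take a countable basis of small cubes $U_i$ with centres $c_i$. Let $\chi_i$ be smooth, equal to $1$ on $U_i$, and supported in the concentric cube $2U_i$. Let $(a_i,H_i)\in\mathbb R^n\times M_n(\mathbb R)$ be independent and uniform in balls centred at $0$. If the radii decrease fast enough, then
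$$X=\sum_i\chi_iX_i,\qquad X_i(x)=a_i+H_i(x-c_i),$$
takes values in a compact subset of any prescribed $C^\infty$ neighbourhood of $0$.

It suffices to show that for every $C^1$ map $f$, the map $F=f+X$ is almost surely nonresonant. By Fubini's theorem, we may fix $y$ and the data defining $K$, and show that almost surely $y\notin K(F)$. Put $F_i=F-\chi_iX_i$, which is independent of $X_i$.

First, $y$ is almost surely not periodic. Indeed, if its least period is $t$, then for some $i$ we have $F^{t-1}(y)\in U_i$ and $F^j(y)\notin2U_i$ for $j<t-1$. In that case $x=F_i^{t-1}(y)$ satisfies $F_i(x)+X_i(x)=y$. Given $F_i$, this has probability zero.

Now suppose that $y\in K(F)$ is not periodic. Then the points $x_w$ are distinct. Choose a deepest vertex $w$ with $m_w\ne0$, and discard all deeper vertices. We have $w\ne o$ because $B_o=I$. Choose $i$ so that $x_w\in U_i$ and all the other points lie outside $2U_i$.

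The other points are regular iterated preimages of $y$ under $F_i$. Given $F_i$, there are only countably many possibilities for them. For each possibility, the conditions on $x=x_w\in U_i$ read
$$F_i(x)+a_i+H_i(x-c_i)=x_{w'},\qquad m_w^T=b^T\big(DF_i(x)+H_i\big),$$
with $x_{w'}$ and $b\in\mathbb R^n$ fixed. Since $m_w\ne0$, the second equation defines a null set of pairs $(x,H_i)$. For each lift of $x_{w'}$, the first equation expresses $(a_i,H_i)$ as a $C^1$ function of $(x,H_i)$. A $C^1$ map between spaces of equal dimension sends null sets to null sets. So the event has probability zero. ∎

### Explicit examples

Some hypothesis is needed in Theorem A(1), since toral automorphisms have $D(f_N)=1$.

Let $f$ be a real-analytic diffeomorphism with lift $\tilde f$. A relation $\sum_j m_j^TDf^{-j}=0$ that holds on a set of positive measure holds everywhere. Integrating it gives a dichotomy: *either $D(f_N)\to0$, or a nontrivial integer combination of the coordinates of $\mathrm{id},\tilde f,\tilde f^2,\dots$ is constant.*

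For example, let $p,q$ be any nonconstant real trigonometric polynomials, and let
$$f(x,y)=\big(x+q(y+p(x)),\ y+p(x)\big).$$
Maps of this form are simulated in [G1]. The coordinates of the iterates are $u_0=y$, $u_1=x$, $u_2=u_0+p(u_1)$, $u_3=u_1+q(u_2)$, and so on. Restrict them to the complex line $y=0$.

Clunie [C] proved that the Nevanlinna characteristic satisfies $T(R,\varphi\circ u)/T(R,u)\to\infty$ for transcendental entire functions $\varphi,u$. Since $u_2$ is transcendental, induction gives $T(R,u_{j+1})/T(R,u_j)\to\infty$ for all $j\ge1$. So a constant combination involves no $u_j$ with $j\ge1$, and therefore it does not involve $u_0$ either. Hence $D(f_N)\to0$ for every such map.

## 5. A conservative random perturbation

Let $G=SL_n(\mathbb R)$ if $n\ge2$, and $G=\mathbb R_{>0}$ if $n=1$. Let $\mathfrak a$ be the Lie algebra of $\mathbb R^n\rtimes G$, viewed as a space of affine vector fields.

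For $X\in\mathfrak a$ choose, linearly in $X$, a smooth field $\tilde X$ that equals $X$ on $[-2,2]^n$ and is supported in $[-3,3]^n$. If $n\ge2$, take $\tilde X$ divergence free, by cutting off a primitive of the closed form $\iota_X\mathrm{vol}$.

In this section, $U_1,U_2,\dots$ denote the closed cubes of radius $2^{-\nu}$ centred on $E_{2^\nu}$, for $\nu\ge4$. They are listed so that their radii $R_i$ do not increase. For a small constant $c_0>0$ put
$$\varepsilon_i=c_0R_i^{\,r+n+1}\quad(r\text{ a positive integer}),\qquad\varepsilon_i=c_0e^{-1/R_i}\quad(r=\infty).$$
Let the $X_i$ be independent and uniform in the balls of radius $\varepsilon_i$ in $\mathfrak a$. Transport $\tilde X_i$ to $3U_i$ by the homothety $[-1,1]^n\to U_i$, and let $\psi_i$ be its time-one map. For small $c_0$, the restriction of $\psi_i$ to $U_i$ is the rescaled affine map $\exp X_i$.

The $C^{r+1}$ norms of the transported fields have sum $O(c_0)$. When $r=\infty$, this holds for every $C^s$ norm. Running the fields one after another gives a time-dependent field with integrable norm, whose flow defines a $C^r$ diffeomorphism
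$$\psi=\psi_1\circ\psi_2\circ\cdots.$$
It tends to the identity as $c_0\to0$, and it is conservative if $n\ge2$.

Write $\psi=\alpha_i\circ\psi_i\circ\beta_i$, where $\alpha_i$ and $\beta_i$ are the compositions of the earlier and later factors. For small $c_0$:

- all these maps and their inverses are $2$-Lipschitz, with derivatives in a fixed compact set $\mathcal K\subset G$;
- $\beta_i$ moves points by at most $R_i/4$.

Fix a $C^1$ diffeomorphism $f$. Put $F=f\circ\psi^{-1}$ and $g=F^{-1}=\psi\circ f^{-1}$. Let $y$ be uniform and independent of $\psi$, and let $\mathbb P$ denote their joint law. Put
$$y_j=g^j(y),\qquad z_j=f^{-1}(y_{j-1}),\qquad J_j=\big(y_j,D\psi(z_j)\big)\in\mathbb T^n\times\mathcal K.$$
The matrices $B_j=Dg^j(y)$ satisfy
$$B_j=D\psi(z_j)\,Df^{-1}(y_{j-1})\,B_{j-1}.\tag{9}$$

**Lemma 5.** Let $0<\ell\le1$ and $t\ge1$. Let $\mathcal E\subset\mathbb T^n\times\mathcal K$ depend measurably on $(y,J_1,\dots,J_{t-1})$ and have Lebesgue $\times$ Haar measure at most $\mu$. Then
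$$\mathbb P\big(J_t\in\mathcal E,\ \ d(y_t,y_j)\ge\ell\text{ for all }1\le j<t\big)\le C(\ell)\,\mu.$$
If $r<\infty$, one can take $C(\ell)=C\ell^{-b}$ with $b=b(n,r)\ge1$.

*Proof.* On this event, $d(z_t,z_j)\ge\ell/2$ for $j<t$. Consider the $O(\ell^{-n})$ cubes with $\ell/32\le R_i<\ell/16$. For at least one of them,
$$z_t\in\tfrac12U_i,\qquad z_j\notin\tfrac72U_i\quad(j<t).\tag{10}$$
Outside $\frac72U_i$ we have $\psi=\alpha_i\circ\beta_i$. So the event (10) is determined by $y$ and the $X_l$ with $l\ne i$. On that event, so are $J_1,\dots,J_{t-1}$, $z_t$ and $\mathcal E$. Condition on these data.

We have $z=\beta_i(z_t)\in U_i$. The exponential map is a local diffeomorphism, so $(u,B)=(\psi_i(z),D\psi_i(z))$ has density at most $CR_i^{-n}\varepsilon_i^{-\dim\mathfrak a}$. Since Haar measure on $G$ is bi-invariant, the same bound holds for
$$J_t=\big(\alpha_i(u),\ D\alpha_i(u)\,B\,D\beta_i(z_t)\big).$$
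Summing over $i$ proves the lemma. ∎

For a unit vector $v$, the map $B\mapsto v^TB$ is a submersion from $G$ to $\mathbb R^n$. By compactness we obtain the following fact.

$(*)$ *The image of Haar measure on a compact subset of $G$ under $B\mapsto v^TB$ has bounded density, uniformly in the unit vector $v$.*

**Corollary 6.** Almost surely, $F$ is nonresonant.

*Proof.* If $y_0,\dots,y_{t-1}$ are distinct, then so are $y_1,\dots,y_t$. Lemma 5 with $\mu=0$ and $\ell\to0$ shows that in this case $y_t\ne y_0$ almost surely. By induction, all the $y_j$ are almost surely distinct.

By (9), a relation $\sum_{j\le t}m_j^TB_j=0$ with $m_t\ne0$ prescribes $m_t^TD\psi(z_t)$ in terms of $y,J_1,\dots,J_{t-1}$. It has probability zero by $(*)$ and Lemma 5. Conclude by Fubini's theorem. ∎

Taking $r=\infty$ in the construction and using Section 4, we see that nonresonant maps also form a dense $G_\delta$ among conservative $C^r$ diffeomorphisms, for $n\ge2$ and $r\in\{1,2,\dots,\infty\}$.

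## 6. Polynomial decay: proof of Theorem B

For a local diffeomorphism $f$, put
$$\xi(x)=Df(x)^{-T}e_1,\qquad\delta(x)=\inf_{j\ge1,\ 1\le i\le n}j^4\|j\xi_i(x)\|.$$

**Lemma 7.** Suppose that
$$\operatorname{Leb}\{\delta<\eta\}\le C\eta^{1/2}\qquad(0<\eta\le1).\tag{11}$$
Then $p_k(f)=O(k^{-1/(24n+4)})$.

*Proof.* Both $\xi$ and $\det Df$ are bounded, and $|\sin\pi t|\ge2\|t\|$. Hence $|\widehat W(j\xi(x))|\ge c\,(\delta(x)j^{-5})^n$. Outside a set of measure $\varepsilon$ we have $\delta\ge c\varepsilon^2$. There, Lemma 2 gives $\Delta(Df(x),\varepsilon^{-2})\ge c\varepsilon^{12n}$. By Proposition 4, $p_k(f)\le8\varepsilon$ once $k\ge C\varepsilon^{-24n-4}$. ∎

Suppose that $f$ is $C^3$ and that each $\xi_i$ is a Morse function. Near every point, a first or second derivative of $\xi_i$ in some fixed direction is bounded away from zero. Integrating along lines in that direction gives
$$\operatorname{Leb}\{|\xi_i-a|\le\eta\}\le C\eta^{1/2},\quad\text{uniformly in }a\in\mathbb R.$$
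Only $O(j)$ fractions with denominator $j$ lie near the range of $\xi_i$. Therefore
$$\operatorname{Leb}\{\delta<\eta\}\le C\sum_{j\ge1}j\,(\eta j^{-5})^{1/2}\le C\eta^{1/2},$$
which is (11).

The Morse condition is $C^3$-open. To prove that it is dense in both classes, fix $f$, an index $i$ and a point $x$. Let $X=(X^1,\dots,X^n)$ be a smooth field with $X(x)=0$ and $DX(x)=0$, and let $\phi_t$ be its flow. Replacing $f$ by $f\circ\phi_t$ changes $\nabla\xi_i(x)$ by
$$-t\,\operatorname{Hess}X^1(x)\,Df(x)^{-1}e_i.$$
The Hessian can be any symmetric matrix. For $n\ge2$ this remains true with $X$ divergence free: take $X=(\partial_2H,-\partial_1H,0,\dots,0)$, where $H$ is a cut-off homogeneous cubic centred at $x$. So these variations span $\mathbb R^n$.

By compactness, we can compose finitely many such flows into a family $\phi_t$, $t\in\mathbb R^L$, for which
$$(x,t)\mapsto\nabla\xi_i[f\circ\phi_t](x)$$
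is a $C^1$ submersion for small $t$. Its zero set is a $C^1$ manifold of dimension $L$. Apply Sard's theorem to the projection of this manifold onto $t$. It shows that $\xi_i[f\circ\phi_t]$ is Morse for almost every small $t$.

So a generic $f$ in either class is nonresonant and satisfies (11). Theorem B follows from Proposition 1 and Lemma 7. ∎

## 7. A rate in $N$: proof of Theorem C

We use Section 5 with $2\le r<\infty$ and $f\in C^2$. The $C^2$ norms of $F$ and $g$ are bounded by a deterministic constant. Throughout, $k$ is large.

**Step 1: the model dies out at a polynomial rate.** By Lemma 5 with $t=1$, together with (9) and $(*)$, the first row of $Dg(y)$ has a bounded density with bounded support. This row is $\xi(g(y))$, with $\xi$ and $\delta$ computed for $F$. Hence
$$\mathbb P\big(\delta(g(y))<\eta\big)\le C\sum_j\eta j^{-4}\le C\eta.$$
It follows that $\int\delta^{-1/2}<\infty$ almost surely. Then (11) holds by Markov's inequality, and Lemma 7 gives
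$$p_k(F)=O(k^{-1/(24n+4)})\quad\text{almost surely}.\tag{12}$$

**Step 2: close returns are rare.** Put $\ell_0=e^{-k^2}$ and $\ell_{\nu+1}=\ell_\nu^{\,b+1}$. Call a point $x$ *$\nu$-bad* if $d(g^t(x),x)\le\ell_\nu$ for some $1\le t\le2^\nu$. Let $\pi_\nu$ be the probability that $y$ is $\nu$-bad. Lemma 5 gives $\pi_0\le C\ell_0$. Since Jacobians are bounded, $y_j$ is $\nu$-bad with probability at most $e^{Cj}\pi_\nu$.

Suppose that no $y_j$ with $j<2^{\nu+1}$ is $\nu$-bad, but $d(y_t,y_0)\le\ell_{\nu+1}$ for some $1\le t\le2^{\nu+1}$. Then $d(y_t,y_j)\ge\ell_\nu/2$ for all $1\le j<t$:

- if $j\le2^\nu$, this follows from $d(y_j,y_0)>\ell_\nu$;
- if $j>2^\nu$, it follows from $t-j<2^\nu$.

By Lemma 5, for each $t$ this situation has probability at most $C\ell_\nu^{-b}\ell_{\nu+1}\le C\ell_0$. Therefore
$$\pi_{\nu+1}\le e^{C2^\nu}(\pi_\nu+\ell_0).$$

At $\nu=\lceil\log_2k\rceil$ we obtain $\pi_\nu\le e^{Ck-k^2}$. Also $\ell_\nu\ge\ell_*:=\exp(-k^a)$, where $a=3+\log_2(b+1)$. Applying this to each of $y_0,\dots,y_k$, we find that these points are $\ell_*$-separated except with probability $e^{Ck-k^2}$.

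**Step 3: quantitative nonresonance.** Put $H=k^5$ and $\kappa=\exp(-k^{a+1})$. Call $y$ *$k$-good* if
$$\Big\|\sum_{j=1}^kB_j^Tm_j\Big\|\ge\kappa$$
for all integer vectors $m_j$ with $0<\max_j|m_j|_\infty\le H$. There are at most $e^{k^2}$ such families.

Fix one, and let $t$ be the last index with $m_t\ne0$. By (9), failure of the inequality confines $m_t^TD\psi(z_t)$ to $e^{Ck}$ balls of radius $e^{Ck}\kappa$. These balls are determined by $y,J_1,\dots,J_{t-1}$. By Step 2, Lemma 5 and $(*)$,
$$\mathbb P(y\text{ is not }k\text{-good})\le e^{Ck-k^2}+e^{k^2+Ck}\ell_*^{-b}\kappa\le e^{-k}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely the points that are not $k$-good have measure at most $1/k$ for all large $k$.

**Step 4: an effective form of Proposition 1.** Put $Q=\lceil\kappa^{-2}\rceil$ and $\eta=k^{-2}$, and let $N\ge Q^3$. We repeat the proof of Proposition 1 for $F$, whose preimage tree is a path.

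For $j\le k$, the $C^2$ norm of $g^j$ and the vectors $v_j$ are bounded by $e^{Ck}$. So the terms $o(1)$ in (3) and (4) are $O(e^{Ck}Q^2/N)$. The function $h$ is $C$-Lipschitz in the sup norm, with $C$ independent of $k$. Hence the second implication in (5) holds with our $\eta$.

Let $u$ be the function of $h$ that equals $1$ for $h\le\frac12+\eta$, equals $0$ for $h\ge\frac12+2\eta$, and is linear in between. Then $a_{N,Q}(y)$ is at most the average over $q$ of $u(\theta^{N,0}-Bq)$.

The expected number of chains of error at most $s$ is $\rho_k(y)(2s)^{nk}$. Therefore
$$\int u\le P_y(Z_k>0)+\rho_k(y)\big((1+4\eta)^{nk}-1\big)\le P_y(Z_k>0)+C\rho_k(y)/k.$$

The function $u$ is $Ck^2$-Lipschitz. Convolve it with the Fejér kernel of order $H$ in each of its $nk$ variables. This changes $u$ by at most $Ck^3(\log H)/H\le C/k$. The resulting trigonometric polynomial has the same mean as $u$, and has at most $e^{k^2}$ coefficients, each of modulus at most $1$.

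If $y$ is $k$-good, each nonconstant character in this polynomial has average over $q$ of modulus at most $1/(Q\kappa)\le\kappa$. So for $k$-good $y$,
$$a_{N,Q}(y)\le P_y(Z_k>0)+C(1+\rho_k(y))/k.$$
Integrate in $y$, using (2), Step 3 and $\int\rho_k=1$. Almost surely, for all large $k$,
$$D(F_N)\le p_k(F)+C/k\qquad\text{whenever }N\ge\exp(7k^{a+1}).$$
Take $k=\lfloor(\frac17\log N)^{1/(a+1)}\rfloor$ and use (12). This proves Theorem C with $\gamma=1/\big((24n+4)(a+1)\big)$. ∎

## 8. The exact order: proof of Theorem D

We need a martingale analogue of Kolmogorov's estimate for critical branching processes.

**Lemma 8.** Let $(M_j)$ be a nonnegative martingale with $EM_0=1$, $M_0\le C$ and $M_{j+1}\le CM_j$. Put $V_j=\operatorname{Var}(M_{j+1}\mid\mathcal F_j)$.

(a) If $V_j\le CM_j$ for all $j$, then $P(M_k>0)\ge c'/k$.

(b) If $T_1<T_2<\cdots$ are finite stopping times with $V_{T_l}\ge cM_{T_l}$, then $P(M_{T_l}>0)\le C'/l$.

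*Proof.* (a) We have $EM_k^2\le Ck$. By Cauchy–Schwarz, $P(M_k>0)\ge1/EM_k^2$.

(b) For $\mu>0$ and $0\le t\le C\mu$,
$$\sqrt\mu+\frac{t-\mu}{2\sqrt\mu}-\sqrt t=\frac{(t-\mu)^2}{2\sqrt\mu\,(\sqrt t+\sqrt\mu)^2}\ge c\,\frac{(t-\mu)^2}{\mu^{3/2}}.$$
Put $a_l=EM_{T_l}^{1/2}$ and $u_l=E[M_{T_l}^{-1/2};M_{T_l}>0]$. Apply the inequality to the step from $T_l$ to $T_l+1$. Then apply optional stopping to the nonnegative supermartingale $M^{1/2}$. This gives $a_l-a_{l+1}\ge cu_l$.

By Hölder's inequality, $a_l\le(EM_{T_l})^{2/3}u_l^{1/3}\le u_l^{1/3}$. So $a_{l+1}\le a_l-ca_l^3$, which implies $a_l^2\le C/l$.

Finally, $P(M_{T_l}>0)$ is nonincreasing in $l$, and its square is at most $a_lu_l$. Hence
$$l\,P(M_{T_{2l}}>0)^2\le\sum_{j=l}^{2l-1}a_ju_j\le Ca_l^2\le C/l.\qquad∎$$

### Expanding maps

A $C^2$ expanding map has an invariant probability density $\rho$ that is bounded away from $0$ and $\infty$ [KS; VO, §11.1]. It satisfies $\rho(y)=\sum_{f(x)=y}\rho(x)/|\det Df(x)|$. By (1),
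$$M_j=\sum_{|w|=j}\rho(x_w)|S_w|$$
is a martingale with mean $1$.

The matrices $(Df^j)^{-1}$ decay exponentially. So all the sets $S_w$ lie in a fixed ball, and $|S_w|\le s_*$ for a constant $s_*$. Thus $M_j$ is comparable to the number of *live* vertices of depth $j$, meaning those with $S_w\ne\emptyset$. In particular, $M_{j+1}\le CM_j$.

Fix $t$ with $|\det Df^t|\ge2s_*$ everywhere. For $j<|u|\le j+t$, put
$$V_u=E\big[\operatorname{Var}(|S_u|\mid\mathcal F_{|u|-1})\bigm|\mathcal F_j\big].$$
Orthogonality of martingale increments and conditional independence give
$$\operatorname{Var}(M_{j+t}\mid\mathcal F_j)=\sum_{j<|u|\le j+t}\rho(x_u)^2V_u.\tag{13}$$
Only descendants of live vertices of depth $j$ contribute, so (13) is at most $CM_j$.

For each live $w$ of depth $j$, fix a descending path $w=u_0,\dots,u_t$. Given $\mathcal F_j$, the integer-valued variable $|S_{u_t}|$ has mean $\mu\in[c,\frac12]$. So its variance is at least $\mu-\mu^2\ge c/2$. Decomposing this variance along the path and using (1), we find that it is at most $C\sum_{l=1}^tV_{u_l}$. Hence each live vertex contributes at least a positive constant to (13), and (13) is at least $cM_j$.

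Lemma 8, applied to $(M_{tl})_l$, gives $p_{tl}(f)\asymp1/l$. Monotonicity of $p_k$ and Proposition 1 prove part (1). ∎

### Random matrices

Put $B_j=A_j^{-1}\cdots A_1^{-1}$. Given $A_1,\dots,A_{t-1}$, a relation $\sum_{j\le t}m_j^TB_j=0$ with $m_t\ne0$ prescribes $m_t^TA_t^{-1}$. So almost surely there is no integer relation.

Consider the model of Section 2 on a path:
$$S_0=\{0\},\qquad S_j=\{v\in\theta_j+\mathbb Z^n:A_jv\in S_{j-1}+W\},\qquad Z_j=|S_j|.$$
Let $y\in\mathbb Z^n$. Apart from ties, the substitution $v_j=x_j-B_jy$ identifies the iterated preimages $x_j$ of $y$ with the sets $S_j$ for $\theta_j=-B_jy$. By Weyl's criterion, as in Proposition 1, the expected density in part (2) equals $P(Z_k>0)$. Here $P$ also averages over the matrices.

Let $\mathcal F_j$ be generated by $(A_i,\theta_i)_{i\le j}$. Then $Z_j$ is a martingale with $Z_0=1$ and $Z_{j+1}\le CZ_j$. Let $\omega_m$ be the density of $A_1^{-T}m$, and put $\omega=\sum_{m\ne0}\omega_m$. By (6) and Parseval's identity,
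$$V_j:=\operatorname{Var}(Z_{j+1}\mid\mathcal F_j)=\int_{\mathbb R^n}|\widehat S_j(\xi)|^2\,|\widehat W(\xi)|^2\,\omega(\xi)\,d\xi.\tag{14}$$

*Lower bound.* By $(*)$ and scaling, $\omega_m\le C|m|^{-n}$, and $\omega_m$ is supported where $|\xi|\asymp|m|$. So $\omega$ is bounded. Plancherel's theorem then gives $V_j\le C\operatorname{Leb}(S_j+W)=CZ_j$. Lemma 8(a) yields $P(Z_k>0)\ge c/k$.

*Upper bound, first step: thin sets have large variance.* The density of $A_1^{-T}$ is bounded below near some matrix $A_*$. Since $B\mapsto Bv$ is a submersion uniformly in unit vectors $v$, we have $\omega_m\ge c|m|^{-n}$ on the ball with centre $A_*m$ and radius $c|m|$.

So for one fixed large integer $L$, we have $\omega\ge c$ on each cube $Le_i+W$. On that cube, $|\widehat W(\xi)|^2\ge c\sin^2\pi\xi_i$. Since $|\widehat S_j|$ is $\mathbb Z^n$-periodic, (14) gives
$$V_j\ge c\int_{\mathbb T^n}4\sin^2(\pi\xi_i)\,|\widehat S_j(\xi)|^2\,d\xi=c\,|S_j\,\triangle\,(S_j+e_i)|.$$

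Suppose $S_j$ lies in a slab $\{|\zeta\cdot v|\le R\}$ with $|\zeta|=1$. Choose $i$ with $|\zeta\cdot e_i|\ge n^{-1/2}$. Each line parallel to $e_i$ contains at most $2R\sqrt n+1$ points of $S_j$. Each such line that meets $S_j$ contributes to the symmetric difference. Hence
$$V_j\ge c(R)\,Z_j.\tag{15}$$

*Upper bound, second step: the sets are often thin.* Fix a unit vector $\zeta_0$, put $b_0=1$, and define
$$\lambda_j=|A_j^T\zeta_{j-1}|,\qquad\zeta_j=A_j^T\zeta_{j-1}/\lambda_j,\qquad b_j=\max\{1,(b_{j-1}+n)/\lambda_j\}.$$
By induction, $S_j\subset\{|\zeta_j\cdot v|\le b_j\}$. The process $\log b_j$ is nonnegative and has bounded increments.

We use Furstenberg's theorem [F; BL, Part A, Chapter III]. For a compactly supported law whose support generates $SL_n(\mathbb R)$, it says that $t^{-1}E\log|A_t^T\cdots A_1^T\zeta|$ tends to a positive limit, uniformly in unit vectors $\zeta$. Our support has nonempty interior, so the theorem applies.

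Fix $t$ such that $E\log|A_t^T\cdots A_1^T\zeta|\ge2$ for all unit $\zeta$. If $R$ is large and $b_j>R$, then $b_{j+t}\le e\,b_j/(\lambda_{j+1}\cdots\lambda_{j+t})$. Therefore
$$E[\log b_{j+t}-\log b_j\mid\mathcal F_j]\le-1\qquad\text{on }\{b_j>R\}.$$

Let $\nu_K$ be the number of $l<K$ with $b_{tl}\le R$. In the Doob decomposition of $(\log b_{tl})_l$, the predictable part at time $K$ is at most $-K+C\nu_K$. Since $\log b_{tK}\ge0$, the event $\nu_K\le K/(2C)$ forces the martingale part to be at least $K/2$. By Chebyshev's inequality, this has probability $O(1/K)$.

So the successive times $T_1<T_2<\cdots$ at which $b_j\le R$ are almost surely finite. Moreover, $P(T_{\lfloor ck\rfloor}>k)=O(1/k)$ for a small $c>0$. By (15) and Lemma 8(b),
$$P(Z_k>0)\le P\big(Z_{T_{\lfloor ck\rfloor}}>0\big)+P\big(T_{\lfloor ck\rfloor}>k\big)\le C/k.$$
This proves part (2). ∎
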